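\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathscr H}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Carl}{Carl}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Representing systems of reproducing kernels]{Representing systems of reproducing kernels in Dirichlet, Bergman and Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
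We describe all countable sets $\Lambda\subset\D$ whose reproducing kernels, suitably enumerated, form a representing system in the Dirichlet space or in a standard weighted Dirichlet space. This happens if and only if no nonzero function of the space is absolutely summable on $\Lambda$, and then the coefficients can be chosen linearly. In the Fock space, the normalized kernels at a separated set are representing if and only if they form a frame. The same is true in Bergman spaces if the points are listed by increasing modulus. Other enumerations lower the critical density, and we find its exact value.
\end{abstract}

\maketitle

\section{Introduction}

A complete system in a Hilbert space approximates every vector, but the coefficients may have to be changed each time the accuracy is improved. We are interested in the systems for which a single series suffices.

\begin{definition}
A sequence $\{x_n\}$ in a Hilbert space $H$ is a \textit{representing system} if every $f\in H$ is the sum of a norm convergent series $\sum_n c_nx_n$. It \textit{allows a linear method} (or is a Schauder frame) if the $c_n$ can be taken to be bounded linear functionals of $f$.
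\end{definition}

Let $H$ have nonzero reproducing kernels $k_\lambda$. Put $\hat k_\lambda=k_\lambda/\|k_\lambda\|$ and $\K(\Lambda)=\{\hat k_\lambda\}_{\lambda\in\Lambda}$. We call a countable set $\Lambda$ a \textit{representing set} if $\K(\Lambda)$ is a representing system for some enumeration of $\Lambda$. Our main examples are the spaces
$$
\Hs_s=\Big\{f=\sum_{n\ge0}a_nz^n:\ \|f\|^2=\sum_{n\ge0}(n+1)^{1-s}|a_n|^2<\infty\Big\},\qquad s\in\mathbb R .
$$
For $s<1$ these are the weighted Dirichlet spaces, and $\Hs_0$ is the classical one. Further, $\Hs_1=H^2$, and for $s>1$ we get the Bergman space $A^2_{s-2}$. An equivalent Hilbert norm changes the kernels by an isomorphism, so it does not affect our questions.

The existence problem for representing systems of kernels was posed by E. Fricain, L.\,H. Khoi and P. Lef\`evre \cite{FKL18}. It was solved for $H^2$ by K.\,S. Speransky and P.\,A. Terekhin \cite{ST18}, and for weighted Hardy spaces by A. Baranov and T. Batenev \cite{BB23}. Examples with a linear method, and examples in the Drury--Arveson space, were given by Batenev \cite{Bat26a,Bat26b}. In $H^p$, Batenev \cite{Bat26a} and B.\,H. Haak \cite{Haa26} found criteria for expansions with coefficients in certain prescribed sequence spaces.

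Outside the Hardy spaces much less is known. For $s<1$ there are no frames of normalized kernels, and the examples of \cite{BB23,Bat26a} are very dense circular grids. For $s>1$ the separated frames were described by K. Seip \cite{Sei93}, but a representing system need not be a frame. Baranov and Batenev asked for optimal density conditions, and regarded a complete description as unlikely even in $H^2$.

\begin{Question}
Which sets are representing for the Dirichlet, Bergman and Fock spaces, if no restriction is placed on the coefficients?
\end{Question}

Our main result, proved in Section 3, settles the question for all $s<1$ and all countable sets.

\begin{Theorem}\label{th:D}
Let $s<1$ and let $\Lambda\subset\D$ be countable. The following are equivalent:

\textup{(1)} $\Lambda$ is a representing set for $\Hs_s$;

\textup{(2)} for some enumeration, $\K(\Lambda)$ is a representing system that allows a linear method;

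\textup{(3)} $\sum_{\lambda\in\Lambda}|g(\lambda)|=\infty$ for every nonzero $g\in\Hs_s$.
\end{Theorem}

We deduce the optimal condition on the moduli of a representing set (Corollary \ref{cor:radii}). We also show that for Carleson sequences completeness alone is enough (Corollary \ref{cor:carl}), and that a representing set may converge to a single boundary point (Corollary \ref{cor:ray}).

In the Bergman and Fock spaces the answer is of a different kind. Put $\rho(z,w)=|z-w|/|1-\bar wz|$. A set $\Lambda\subset\D$ is \textit{separated} if $\rho$ is bounded below on pairs of its distinct points. Its lower density is
$$
D^-(\Lambda)=\liminf_{r\to1}\ \inf_{z\in\D}\ \Big(\log\frac1{1-r}\Big)^{-1}\sum_{\lambda\in\Lambda:\ 1/2<\rho(z,\lambda)<r}\log\frac1{\rho(z,\lambda)} .
$$
By \cite{Sei93} (see also \cite[Chapter 5]{HKZ00}), for separated $\Lambda$ and $s>1$ the system $\K(\Lambda)$ is a frame in $\Hs_s$ if and only if $D^-(\Lambda)>(s-1)/2$. In Section 4 we prove the following result.

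\begin{Theorem}\label{th:B}
Let $s>1$.

\textup{(1)} Let a separated set $\Lambda$ be enumerated by nondecreasing modulus. Then $\K(\Lambda)$ is a representing system for $\Hs_s$ if and only if it is a frame, that is, $D^-(\Lambda)>(s-1)/2$.

\textup{(2)} The infimum of $D^-(\Lambda)$ over all separated representing sets for $\Hs_s$ is $\max(s/2-1,0)$.
\end{Theorem}

Thus in the classical Bergman space ($s=2$) a change of order reduces the critical density from $1/2$ to $0$. Nothing of this sort happens in the Fock space of entire functions with the norm $\|f\|^2=\int_\C|f|^2e^{-\pi|z|^2}\,dx\,dy$. For $\Lambda\subset\C$ separation refers to the Euclidean metric, and
$$
D^-_\C(\Lambda)=\liminf_{R\to\infty}\ \inf_{z\in\C}\frac{\#\{\lambda\in\Lambda:|\lambda-z|<R\}}{\pi R^2}.
$$
Separated frames are characterized by $D^-_\C(\Lambda)>1$ \cite{Lyu92,Sei92,SW92}. Expansions over regular sets of critical density were studied in \cite{LS99}. Section 5 contains the proof of our last theorem.

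\begin{Theorem}\label{th:F}
A separated set $\Lambda\subset\C$ is representing for the Fock space if and only if $D^-_\C(\Lambda)>1$.
\end{Theorem}

By the Bargmann transform, a separated Gaussian Gabor system that expands every function of $L^2(\mathbb R)$, in some fixed order and with arbitrary coefficients, must therefore be a frame.

Theorems \ref{th:D} and \ref{th:B} also apply to the systems of dilations $\{G(\bar\lambda z)\}$ in $H^2$ considered in \cite{Bat26a}. If $G=\sum\beta_nz^n$ and $|\beta_n|^2\asymp(n+1)^{s-1}$, then a diagonal isomorphism of $\Hs_s$ onto $H^2$ takes $k_\lambda$ to $G(\bar\lambda z)$. For $G=(1-z)^{-a}$, $a\ne0,-1,\dots$, we have $s=2a-1$. For $s=1$ we obtain a necessary condition and a sufficient condition, but no criterion.

Throughout, $y_z=1-|z|$, and $m$ and $A$ are normalized length on $\T$ and normalized area on $\D$. We write $L^2_t=L^2(\D,y_z^t\,dA)$. In $\Hs_s$ the quantity $\|k_\lambda\|^2$ is comparable to $y_\lambda^{-s}$ for $s>0$, to $\log(e/y_\lambda)$ for $s=0$, and to $1$ for $s<0$.

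\section{A general construction of representing systems in Hilbert spaces}

All our necessary conditions start from a standard observation.

\begin{Lemma}\label{lem:open}
Let $\K(\Lambda)$ be a representing system for $H$. There is $C$ such that every $f\in H$ has an expansion whose partial sums have norms at most $C\|f\|$. Moreover,
\begin{equation}\label{eq:l1}
\|g\|\le 2C\sum_{\lambda\in\Lambda}\frac{|g(\lambda)|}{\|k_\lambda\|},\qquad g\in H.
\end{equation}
\end{Lemma}

\begin{proof}
The coefficient sequences of convergent series form a Banach space, normed by the supremum of the norms of the partial sums. Summation maps it onto $H$, so the open mapping theorem gives $C$. The coefficients of such an expansion of $g$ are bounded by $2C\|g\|$. Pairing the expansion with $g$ gives \eqref{eq:l1}.
\end{proof}

\begin{Proposition}\label{pr:gen}
Let $\{x_\lambda\}_{\lambda\in\Lambda}$ be a countable family in an infinite-dimensional separable Hilbert space $H$. Let $S_j\subset\Lambda$ be disjoint finite sets, and suppose that
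$$
v_j=\sum_{\lambda\in S_j}a_\lambda x_\lambda,\qquad \|v_j\|\le M,\qquad \sum_{\lambda\in S_j}\|a_\lambda x_\lambda\|\le\ell_j,\qquad \ell_j>0 .
$$
Assume that
$$
\sum_j\min\big(|\langle g,v_j\rangle|^2,\ |\langle g,v_j\rangle|/\ell_j\big)=\infty\quad\text{for every } g\ne0 .
$$
Then, for some enumeration, $\{x_\lambda\}$ is a representing system that allows a linear method.
\end{Proposition}

The first two steps of the proof follow the pattern of Pecherskii's theorem on rearrangements of series \cite{Pec73}.

\begin{proof}
Fix $j_0$. Let $W$ be the set of finite sums $\sum_{j>j_0}t_jv_j$ with $\sum|t_j|^2\le1$ and $|t_j|\le1/\ell_j$. We claim that $W$ is dense. It is convex and balanced, so otherwise there is $g\ne0$ such that $\sum|t_j|b_j\le1$ for all admissible $(t_j)$, where $b_j=|\langle g,v_j\rangle|$. Put $t_j=\min(b_j,1/\ell_j)$ on a finite set of indices $j>j_0$, so large that $Q=\sum t_jb_j>1$. Since $\sum t_j^2\le Q$, the sequence $t_j/\sqrt Q$ is admissible. This gives $\sqrt Q\le1$, a contradiction.

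Next, let $u=u_1+\dots+u_N\in W$, where the $u_i$ are the terms $t_jv_j$. The vectors $w_i=u_i-u/N$ have sum zero, and $\sum\|w_i\|^2\le\sum\|u_i\|^2\le M^2$. We order them inductively. If those already chosen have sum $w$, then the others have sum $-w$, so one of them satisfies $\re\langle w,w_i\rangle\le0$. Take it next. Then $\|w+w_i\|^2\le\|w\|^2+\|w_i\|^2$, so all partial sums of the $w_i$ have norm at most $M$. Now write out each $u_i$ in terms of the $x_\lambda$. This expresses $u$ as an ordered sum of multiples of distinct $x_\lambda$, with all partial sums bounded by $\|u\|+M+1$.

Let $\{e_n\}_{n\ge1}$ be an orthonormal basis. By the above, there are ordered finite sums $f_n$, with disjoint sets of indices, such that $\|f_n-e_n\|<2^{-n}$ and all partial sums of $f_n$ are bounded by $M+3$. Then $\{f_n\}$ is a Riesz basis. So $f=\sum\alpha_n(f)f_n$, where the $\alpha_n$ are bounded linear functionals and $\alpha_n(f)\to0$. Hence the series still converges to $f$ when each $f_n$ is written out term by term. Finally, insert the unused indices one at a time between consecutive groups, with zero coefficients.
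\end{proof}

Taking one-point sets $S_j$, we obtain a condition which is valid in any number of variables.

\begin{Corollary}\label{cor:l2}
Let $H$ be an infinite-dimensional separable reproducing kernel Hilbert space. If
\begin{equation}\label{eq:l2}
\sum_{\lambda\in\Lambda}\frac{|g(\lambda)|^2}{\|k_\lambda\|^2}=\infty\quad\text{for every nonzero } g\in H,
\end{equation}
then, for some enumeration, $\K(\Lambda)$ is a representing system that allows a linear method.
\end{Corollary}

\section{Representing systems in weighted Dirichlet spaces}

In this section $s\le1$. We call $\Lambda$ \textit{thin} if $\sum_\Lambda|g(\lambda)|<\infty$ for some nonzero $g\in\Hs_s$. Similar notions for bounded functions were studied by V.\,Ya. Eiderman and P.\,J. Thomas \cite{ET04}, who also use a splitting like the one in Lemma \ref{lem:thin}.

\subsection{Necessary conditions.}
The implication (2)$\Rightarrow$(1) in Theorem \ref{th:D} is trivial. To prove (1)$\Rightarrow$(3), let $g\ne0$ be summable on $\Lambda$. Then $\|z^Ng\|\ge\|g\|$, while $\sum_\Lambda|\lambda^Ng(\lambda)|\to0$ as $N\to\infty$. Since $\|k_\lambda\|\ge1$, this contradicts \eqref{eq:l1}. The argument also applies to $s=1$.

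\subsection{Two lemmas.}

\begin{Lemma}\label{lem:thin}
\textup{(a)} For every nonzero $g\in\Hs_s$ there is a nonzero $g_1\in\Hs_s$ with $|g_1|\le\min(1,|g|)$ in $\D$.

\textup{(b)} If $\sum_\Lambda|g(\lambda)|^p<\infty$ for some $p>0$ and some nonzero $g\in\Hs_s$, then $\Lambda$ is thin. A finite union of thin sets is thin.

\textup{(c)} If \eqref{eq:l2} fails and $q>1$, then $\Lambda$ is the union of a thin set and a set $E$ with $\sum_E\|k_\lambda\|^{-2q}<\infty$.
\end{Lemma}

\begin{proof}
For $s\le1$ the space $\Hs_s$ has the complete Pick property. In such a space every function is a quotient $g=\varphi/\psi$ of two multipliers \cite{AHMR17}. Multipliers are bounded and belong to $\Hs_s$, so a small multiple of $\varphi=g\psi$ gives (a). Part (b) follows by taking powers and products, since $\Hs_s\cap H^\infty$ is an algebra.

For (c), take $g\neq 0$ for which the series in \eqref{eq:l2} converges. Let $E$ consist of those $\lambda\in\Lambda$ with $|g(\lambda)|^2>\|k_\lambda\|^{2-2q}$. Then $\sum_E\|k_\lambda\|^{-2q}<\infty$, and $|g|^{2+2/(q-1)}$ is summable on $\Lambda\setminus E$.
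\end{proof}

For a dyadic arc $J\subset\T$ put $|J|=m(J)$ and
$$
S(J)=\{r\zeta:\zeta\in J,\ 0<1-r\le|J|\},\qquad Q(J)=\{z\in S(J):y_z>|J|/2\}.
$$
Let $z_J$ be a fixed point of $Q(J)$. For a finite positive measure $\sigma$ on $\D$ put
$$
\Carl(\sigma)=\sup_J\frac{\sigma(S(J))}{|J|},\qquad U\sigma(z)=\int\frac{d\sigma(w)}{1-\bar wz},\qquad T\sigma(z)=\int\frac{d\sigma(w)}{|1-\bar wz|^2}.
$$
Clearly,
\begin{equation}\label{eq:U}
\re U\sigma(z)\ge\int\frac{y_w\,d\sigma(w)}{|1-\bar wz|^2},\qquad |(U\sigma)'|\le T\sigma .
\end{equation}
For $s\ge0$ we have $\|F\|\asymp|F(0)|+\|F'\|_{L^2_s}$.

\begin{Lemma}\label{lem:T}
Let $0\le s<1$ and $F\in\Hs_s$. Then, with a constant depending only on $s$,
$$
\|F\cdot T\sigma\|_{L^2_s}\lesssim\bigg(\sum_J|J|^{s-2}\Big(\int_{Q(J)}|F|\,d\sigma\Big)^2\bigg)^{1/2}+\Carl(\sigma)\|F'\|_{L^2_s}.
$$
In particular, $F\cdot T\sigma\in L^2_s$ if $\Carl(\sigma)<\infty$ and $\int|F(w)|^2y_w^{s-1}d\sigma(w)<\infty$.
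\end{Lemma}

\begin{proof}
The operator
$$
P_{a,b}h(z)=y_z^a\int_\D\frac{y_u^b\,h(u)}{|1-\bar uz|^{2+a+b}}\,dA(u)
$$
is bounded on $L^2_s$ whenever $-2a<s+1<2(b+1)$; see \cite[Theorem 1.9]{HKZ00}. We have
$$
|F(z)|\,T\sigma(z)\le\int\frac{|F(w)|}{|1-\bar wz|^2}\,d\sigma(w)+\int\frac{|F(z)-F(w)|}{|1-\bar wz|^2}\,d\sigma(w)=I_1+I_2.
$$
Here $I_1\lesssim P_{0,0}h$, where $h=|J|^{-2}\int_{Q(J)}|F|\,d\sigma$ on $Q(J)$. This accounts for the first term of the estimate.

Since $s<1$, we have $F'\in L^1(dA)$. Integrating the Bergman reproducing formula for $F'$ gives
$$
F(z)-F(w)=\int_\D\frac{(z-w)F'(u)}{(1-\bar uz)(1-\bar uw)}\,dA(u).
$$
As $|z-w|\le|1-\bar wz|$, it follows that
$$
I_2\le\int_\D\frac{|F'(u)|}{|1-\bar uz|}\int\frac{d\sigma(w)}{|1-\bar wz||1-\bar wu|}\,dA(u).
$$
Fix $0<\eta<(1-s)/2$. The larger of $|1-\bar wz|$ and $|1-\bar wu|$ is at least $|1-\bar uz|/4$. Hence
$$
\frac1{|1-\bar wz||1-\bar wu|}\lesssim\frac{|1-\bar wz|^{-1-\eta}+|1-\bar wu|^{-1-\eta}}{|1-\bar uz|^{1-\eta}}.
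$$
Also $\int|1-\bar wz|^{-1-\eta}d\sigma(w)\lesssim\Carl(\sigma)y_z^{-\eta}$. Thus $I_2\lesssim\Carl(\sigma)(P_{-\eta,0}+P_{0,-\eta})|F'|$, and both operators are bounded. The last assertion follows from the Cauchy--Schwarz inequality on each $Q(J)$.
\end{proof}

\subsection{Sufficient conditions for $s\le0$.}
By Corollary \ref{cor:l2}, it is enough to show that $\Lambda$ is thin whenever \eqref{eq:l2} fails. For $s<0$ the norms of the kernels are bounded, and this is Lemma \ref{lem:thin}(b).

\begin{proof}[Proof of sufficiency in Theorem \ref{th:D} for $s=0$]
By Lemma \ref{lem:thin}, we need only prove that a set $E$ is thin if
$$
\sum_{\lambda\in E}\frac1{\log^2(e/y_\lambda)}<\infty,\qquad \sum_{\lambda\in E}\frac{|g(\lambda)|^2}{\log(e/y_\lambda)}<\infty
$$
for some nonzero $g\in\Hs_0$ with $|g|\le1$. We shall construct a nonzero $F\in\Hs_0$ such that $|F(\lambda)|^2\lesssim1/\log(e/y_\lambda)$ on $E$. Then $|F|^4$ is summable on $E$, as required.

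\textbf{Construction.} Let $N$ run over the powers of $2$ starting from a large $N_0$, and put
$$
E_N=\{\lambda\in E:2^{-4N}<y_\lambda\le2^{-2N}\}.
$$
These sets cover all but finitely many points of $E$, and $\#E_N\lesssim N^2$. For integers $k$ with $N\le k\le2N-\sqrt N$, choose maximal $2^{-k}$-separated subsets $X_k$ of $\{\lambda/|\lambda|:\lambda\in E_N\}$ which increase with $k$. The ranges of $k$ for different $N$ are disjoint. Put
$$
z_{k,\zeta}=(1-2^{-k})\zeta,\qquad \sigma_N=\sum_{N\le k\le 2N-\sqrt N}\ \frac{9\cdot2^{-k}}{2N-k}\sum_{\zeta\in X_k}\delta_{z_{k,\zeta}}.
$$
For each dyadic arc $J$,
$$
\sigma_N(S(J))\lesssim N^{-1/2}\sum_{2^{-k}\le|J|}\min(|J|,N^22^{-k})\lesssim|J|\,N^{-1/2}\log N .
$$
So, if $N_0$ is large, the Carleson constant of $\sigma=\sum_{N_0\le N\le N_1}\sigma_N$ is as small as we wish, uniformly in $N_1$. Put $F=ge^{-U\sigma}$. This function belongs to $\Hs_0$, because $\sigma$ has finite support.

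Suppose that $z$ lies on the radius through a point of $E_N$, and $y_z\le2^{-k}$ with $N\le k\le2N-\sqrt N$. For every $l\in[N,k]$ there is $\zeta\in X_l$ with $|1-\bar z_{l,\zeta}z|\le3\cdot2^{-l}$. By \eqref{eq:U},
$$
\re U\sigma(z)\ge\sum_{l=N}^k\frac1{2N-l}\ge\log\frac N{2N-k}.
$$
Therefore, for $N_0\le N\le N_1$,
\begin{equation}\label{eq:small}
\frac{|F(z_{k,\zeta})|}{2N-k}\le\frac{|g(z_{k,\zeta})|}N\quad(\zeta\in X_k),\qquad |F(\lambda)|\le\frac2{\sqrt N}\quad(\lambda\in E_N).
\end{equation}

\textbf{Estimate of the norm.} We have $|F'|\le|g'|+|F|\,T\sigma$. Apply Lemma \ref{lem:T} and absorb the term containing $\Carl(\sigma)$ in the left-hand side. Each $Q(J)$ contains boundedly many points $z_{k,\zeta}$, so \eqref{eq:small} gives
\begin{equation}\label{eq:energy}
\|F'\|_{L^2_0}^2\lesssim\|g\|^2+\sum_N\frac1{N^2}\sum_k\sum_{\zeta\in X_k}|g(z_{k,\zeta})|^2 .
\end{equation}
Fix $N$ and $\zeta\in\bigcup_kX_k$. Let $k(\zeta)$ be the first $k$ with $\zeta\in X_k$, and pick $\lambda_\zeta\in E_N$ on the radius ending at $\zeta$. The segment $R_{N,\zeta}=[z_{k(\zeta),\zeta},\lambda_\zeta]$ contains all points $z_{k,\zeta}$ with $\zeta\in X_k$, and its hyperbolic length is $O(N)$. By the Cauchy--Schwarz inequality,
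$$
|g(z_{k,\zeta})|^2\lesssim|g(\lambda_\zeta)|^2+N\int_{R_{N,\zeta}}|g'(z)|^2y_z\,|dz|.
$$
There are at most $N$ values of $k$. Hence the triple sum in \eqref{eq:energy} is bounded by a multiple of
$$
\sum_N\frac1N\sum_{\lambda\in E_N}|g(\lambda)|^2+\sum_{N,\zeta}\int_{R_{N,\zeta}}|g'(z)|^2y_z\,|dz| .
$$
The first term is finite by assumption. If $R_{N,\zeta}$ meets $Q(J)$ and $|J|=2^{-j}$, then $N\le j<4N$, $k(\zeta)\le j$ and $\zeta\in J$. For fixed $N$, such points $\zeta$ are $2^{-j}$-separated. So each $Q(J)$ meets boundedly many segments. By subharmonicity, the second term is at most
$$
C\sum_J|J|^2\sup_{Q(J)}|g'|^2\lesssim\|g\|^2 .
$$

All bounds are independent of $N_1$. As $N_1\to\infty$, the functions $U\sigma$ converge locally uniformly, since the masses of the $\sigma_N$ are summable. The limit of $F$ is thus a nonzero element of $\Hs_0$, and it satisfies \eqref{eq:small} for all $N\ge N_0$.
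\end{proof}

\subsection{Sufficient conditions for $0<s<1$.}
Here we apply Proposition \ref{pr:gen} twice. The first application uses single kernels. The second uses combinations of kernels from a box $S(J)$ which imitate the kernel at $z_J$. We write $B_Z$ for the Blaschke product with zero set $Z$, and $b_\lambda=B_{\{\lambda\}}$.

\begin{proof}[Proof of sufficiency in Theorem \ref{th:D} for $0<s<1$]
Assume that (2) fails. We must show that $\Lambda$ is thin. Put $\eps=\min(s/6,(1-s)/3)$. By Corollary \ref{cor:l2} and Lemma \ref{lem:thin}, there is a nonzero $g_0\in\Hs_s$ with
\begin{equation}\label{eq:g0}
|g_0|\le1,\qquad\sum_{\lambda\in\Lambda}|g_0(\lambda)|^2y_\lambda^s<\infty,
\end{equation}
and it suffices to prove the thinness of a set $E\subset\Lambda$ with $\sum_Ey_\lambda^{s+\eps}<\infty$. Removing finitely many points, we may assume that $\sum_Ey_\lambda\le1$.

\textbf{Choice of a subset.} There is $Z\subset E$ such that
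\begin{equation}\label{eq:fekete}
|B_{Z\setminus\{\lambda\}}(\lambda)|\ge y_\lambda^\eps\quad(\lambda\in Z),\qquad |B_Z(\lambda)|\le y_\lambda^\eps\quad(\lambda\in E).
\end{equation}
If $E$ is finite, choose $Z$ in the manner of Fekete, so as to maximize
$$
\prod_{\{\lambda,\lambda'\}\subset Z,\ \lambda\ne\lambda'}\rho(\lambda,\lambda')\ \prod_{\lambda\in Z}y_\lambda^{-\eps}
$$
over all subsets of $E$. Removing or adding one point gives \eqref{eq:fekete}. In general, exhaust $E$ by finite sets and pass to a subsequence along which the indicators of the maximizers converge pointwise. The inequalities persist, because $\sum_{\lambda'\in E\setminus\{\lambda\}}|\log\rho(\lambda,\lambda')|<\infty$ for each $\lambda$.

We shall find a nonzero $F\in\Hs_s$ with $|F|\le|B_Z|$. Then $|F|^{1/\eps}$ is summable on $E$ by \eqref{eq:fekete}, which will finish the proof.

\textbf{Stopping arcs.} Let $\mu=\sum_Zy_\lambda\delta_\lambda$. For $i\ge1$, let $\F_i$ be the family of maximal dyadic arcs with $\mu(S(J))>4^i|J|$, and put $\F=\bigcup_i\F_i$. For $J\in\F_i$, maximality gives $\mu(S(J))\le2\cdot4^i|J|$. Hence the families $\F_i$ are disjoint, and
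\begin{equation}\label{eq:pack}
\sum_{J'\in\F,\ J'\subsetneq J}|J'|\le\sum_{l>i}4^{-l}\mu(S(J))\le\tfrac23|J| .
\end{equation}

There are disjoint sets $Z_J\subset Z\cap S(J)$, $J\in\F$, with $|J|\le\mu(Z_J)\le2|J|$. For a finite subfamily of $\F$, choose them in order of increasing length. By \eqref{eq:pack}, the mass still available in $S(J)$ is at least $(4-\frac43)|J|$, and each atom in $S(J)$ has mass at most $|J|$. The general case follows by a diagonal argument and dominated convergence.

Put $S_J=\{\lambda\in Z_J:y_\lambda\ge|J|^{3/2}\}$, which is a finite set. Call $J$ \textit{good} if $\mu(S_J)\ge|J|/2$. If $J$ is not good, then
$$
\frac{|J|}2\le\mu(Z_J\setminus S_J)\le|J|^{\frac32(1-s-\eps)}\sum_{\lambda\in Z_J}y_\lambda^{s+\eps}\le|J|^{1-s}\sum_{\lambda\in Z_J}y_\lambda^{s+\eps}.
$$
Since the $Z_J$ are disjoint,
\begin{equation}\label{eq:bad}
\sum_{J\in\F\text{ not good}}|J|^s<\infty .
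\end{equation}

\textbf{Combinations of kernels.} Let $J$ be good, let $B=B_{S_J}$, and let $P_J$ be the Poisson kernel at $z_J$. For $g\in H^2$ put
$$
L_Jg=\int_\T g\,\big(1-B(z_J)\overline B\big)P_J\,dm .
$$
This functional vanishes on $BH^2$, so $L_Jg=\sum_{S_J}a_\lambda g(\lambda)$. For $B_\lambda=B/b_\lambda$ we have $L_JB_\lambda=B_\lambda(z_J)(1-|b_\lambda(z_J)|^2)$. Also $1-|b_\lambda(z_J)|^2\asymp y_\lambda/|J|$ for $\lambda\in S(J)$. Thus \eqref{eq:fekete} gives $|a_\lambda|\lesssim y_\lambda^{1-\eps}/|J|$. Since $\frac32(\eps+\frac s2)\le s$,
\begin{equation}\label{eq:ell}
|J|^{s/2}\sum_{\lambda\in S_J}|a_\lambda|\,\|k_\lambda\|\lesssim|J|^{s/2-1}\sum_{\lambda\in S_J}y_\lambda^{1-\eps-s/2}\le2|J|^{-s/2}.
\end{equation}
Because $J$ is good, $L_J1=1-|B(z_J)|^2\in[c,1]$ with an absolute constant $c>0$. Moreover,
\begin{equation}\label{eq:osc}
|L_Jg-g(z_J)L_J1|\le2\omega_J(g),\qquad \omega_J(g)^2=\int_\T|g-g(z_J)|^2P_J\,dm .
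\end{equation}
The Littlewood--Paley formula \cite[Section VI.3]{Gar07} gives
$$
\omega_J(g)^2\lesssim\int_\D|g'(u)|^2\frac{|J|\,y_u}{|1-\bar uz_J|^2}\,dA(u).
$$
Summing over all dyadic arcs and using $0<s<1$, we get
$$
\sum_J\frac{|J|^{1+s}}{|1-\bar uz_J|^2}\lesssim\sum_{n\ge0}\frac{2^{-ns}}{2^{-n}+y_u}\lesssim y_u^{s-1}.
$$
Consequently,
\begin{equation}\label{eq:LP}
\sum_J|J|^s\omega_J(g)^2\lesssim\|g\|^2,\qquad g\in\Hs_s .
\end{equation}

Let $v_J=|J|^{s/2}\sum_{S_J}\bar a_\lambda k_\lambda$, so that $\langle g,v_J\rangle=|J|^{s/2}L_Jg$. By \eqref{eq:osc} and \eqref{eq:LP}, the norms $\|v_J\|$ are bounded. By \eqref{eq:ell}, we may take $\ell_J=C|J|^{-s/2}$ in Proposition \ref{pr:gen}. As (2) fails, there is a nonzero $h\in\Hs_s$ with
$$
\sum_{J\text{ good}}|J|^s\min(|L_Jh|^2,|L_Jh|)<\infty .
$$
Together with \eqref{eq:bad}, \eqref{eq:osc} and \eqref{eq:LP}, this gives $\sum_\F|J|^s\min(|h(z_J)|^2,1)<\infty$. Apply Lemma \ref{lem:thin}(a) to $h$ and multiply the result by the function $g_0$ from \eqref{eq:g0}. We obtain a nonzero $g\in\Hs_s$ such that
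\begin{equation}\label{eq:g}
|g|\le1,\qquad\sum_{J\in\F}|g(z_J)|^2|J|^s+\sum_{\lambda\in Z}|g(\lambda)|^2y_\lambda^s<\infty .
\end{equation}

\textbf{A function vanishing on $Z$.} Let $\nu(\lambda)$ be the number of arcs $J\in\F$ with $\lambda\in S(J)$. Put
$$
\sigma_1=\sum_{J\in\F}|J|\,\delta_{z_J},\qquad\sigma_2=\sum_{\lambda\in Z}4^{-\nu(\lambda)}y_\lambda\delta_\lambda,\qquad\sigma=\sigma_1+\sigma_2 .
$$
By \eqref{eq:pack}, $\Carl(\sigma_1)\le5/3$. If a dyadic arc $I$ is contained in exactly $i$ arcs of $\F$, then $\mu(S(I))\le4^{i+1}|I|$ and $\nu\ge i$ on $S(I)$. Hence $\Carl(\sigma_2)\le4$.

Fix $z\in\D$. Call $J\in\F$ \textit{near} if $\operatorname{dist}(z,S(J))\le|J|$, and let $p$ be the number of near arcs. For a near arc, $|1-\bar z_Jz|\lesssim|J|$. By \eqref{eq:U}, there is an absolute constant $K$ such that $|e^{-KU\sigma_1(z)}|\le4^{-p}$. We claim that
\begin{equation}\label{eq:point}
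4^{-p}\,T\mu(z)\lesssim T\sigma(z).
\end{equation}
For $\lambda\in Z$, consider the arcs $J_i\in\F_i$, $1\le i\le\nu(\lambda)$, with $\lambda\in S(J_i)$. If all of them are near, then $\nu(\lambda)\le p$. Such points contribute at most $T\sigma_2(z)$ to the left-hand side. Otherwise, assign $\lambda$ to the first arc $J=J_i$ which is not near. Then $i\le p+1$, so the points assigned to $J$ have total mass at most $8\cdot4^p|J|$. For all of them $|1-\bar\lambda z|\asymp|1-\bar z_Jz|$, since $J$ is not near. So the assigned points contribute at most $C\,T\sigma_1(z)$, and \eqref{eq:point} follows.

Finally, put $F=gB_Ze^{-KU\sigma_1}$. Since $|B_Z'|\le2T\mu$, the estimates \eqref{eq:U} and \eqref{eq:point} give $|F'|\le|g'|+C|g|\,T\sigma$. By \eqref{eq:g} and Lemma \ref{lem:T}, $F'\in L^2_s$. Thus $F\in\Hs_s$, $F\ne0$ and $|F|\le|B_Z|$.
\end{proof}

\subsection{Some consequences.}
The first corollary answers the density question of \cite{BB23} for these spaces. In the Dirichlet space, uniqueness sets with the same moduli were constructed in \cite{NRS82}.

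\begin{Corollary}\label{cor:radii}
Let $0\le s<1$, $r_n\in(0,1)$ and $r_n\to1$. There is a representing set $\{\lambda_n\}$ for $\Hs_s$ with $|\lambda_n|=r_n$ if and only if $\sum_n\|k_{r_n}\|^{-2}=\infty$. In that case almost every choice of the arguments gives such a set.
\end{Corollary}

\begin{proof}
Put $w_n=\|k_{r_n}\|^{-2}$ and $W_N=\sum_{n\le N}w_n$. If $W_N$ is bounded, then by the Shapiro--Shields theorem \cite{SS62} a nonzero function in $\Hs_s$ vanishes at all $\lambda_n$.

Let $W_N\to\infty$ and $\lambda_n=r_n\zeta_n$, where the $\zeta_n$ are independent and uniformly distributed on $\T$. For $j\ge0$ put $Y_{N,j}=W_N^{-1}\sum_{n\le N}w_n\zeta_n^jk_{\lambda_n}$. This random vector has variance at most $1/W_N$, and its mean tends to $(j+1)^{s-1}z^j$. So almost surely, along a subsequence, $Y_{N,j}\to(j+1)^{s-1}z^j$ for all $j$. If $\sum w_n|g(\lambda_n)|^2<\infty$, then $\langle g,Y_{N,j}\rangle=O(W_N^{-1/2})$, whence $g=0$. Thus \eqref{eq:l2} holds almost surely.
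\end{proof}

\begin{Corollary}\label{cor:carl}
Let $0\le s<1$, and let $\mu=\sum_\Lambda y_\lambda\delta_\lambda$ satisfy $\Carl(\mu)<\infty$. Then $\Lambda$ is a representing set for $\Hs_s$ if and only if $\K(\Lambda)$ is complete.
\end{Corollary}

\begin{proof}
A representing system is complete. If $\Lambda$ is not representing, then some nonzero $g\in\Hs_s$ is summable on $\Lambda$. Lemma \ref{lem:T} and the inequality $|B_\Lambda'|\le2T\mu$ give $gB_\Lambda\in\Hs_s$, so $\K(\Lambda)$ is not complete.
\end{proof}

For $s=1$, the next corollary answers Question 2 of \cite{BB23} and the case $p=2$ of the problem in \cite[Section 3.1]{Bat26a}: the closure of a discrete representing set need not contain $\T$.

\begin{Corollary}\label{cor:ray}
Let $s\le1$ and $a>0$. The set $\Lambda=\{1-(\log n)^{-a}:n\ge3\}$ is representing for $\Hs_s$ if and only if $a<1$.
\end{Corollary}

\begin{proof}
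For large $M$ the function $(1-z)^Me^{-2/(1-z)}$ lies in $\Hs_s$. If $a\ge1$, it is summable on $\Lambda$.

Let $a<1$, and let $g$ be analytic, $|g|\le1$, and summable on $\Lambda$. For small $h$, the gaps of $\Lambda$ in $[1-2h,1-h]$ are $O(\Delta)$, where $\Delta=\exp(-(2h)^{-1/a})$. On this interval $|g'|\lesssim1/h$. If $t=|g(1-h)|$, then $|g|\ge t/2$ at no fewer than $cth/\Delta-1$ points of $\Lambda$. Hence $t^2\lesssim\Delta/h$, and $h\log|g(1-h)|\to-\infty$. For a bounded analytic function this forces $g=0$.

For $s<1$ it remains to use Lemma \ref{lem:thin}(a) and Theorem \ref{th:D}. For $s=1$, suppose that \eqref{eq:l2} fails for some $g$, which we may take to be bounded. Then $(1-z)g^2$ is summable on $\Lambda$, which is impossible. So Corollary \ref{cor:l2} applies.
\end{proof}

\section{Representing systems in Bergman spaces}

In this section $s>1$ and $\Omega_n=\{z:2^{-n-1}<y_z\le2^{-n}\}$, $n\ge0$.

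\subsection{Necessary conditions.}

\begin{proof}[Proof of Theorem \ref{th:B}\textup{(1)}]
A frame is representing in any order. Conversely, let $\K(\Lambda)$ be representing. The upper frame inequality follows from separation, so we prove the lower one. Put $\Lambda_n=\Lambda\cap\Omega_n$ and $R_ng=(g(\lambda)/\|k_\lambda\|)_{\lambda\in\Lambda_n}\in\ell^2(\Lambda_n)$.

The sets $\Lambda_n$ are separated, and the measures $\sum_{\Lambda_n}y_\lambda\delta_\lambda$ have bounded Carleson constants. By Carleson's theorem \cite[Theorem VII.1.1]{Gar07}, any choice of signs on $\Lambda_n$ is interpolated by a function $\phi$ with $\|\phi\|_\infty\le C$. Multiplication by $\phi$ is bounded on $\Hs_s$, and its adjoint sends $k_\lambda$ to $\overline{\phi(\lambda)}k_\lambda$. Averaging over the signs gives
$$
\sum_{\lambda\in\Lambda_n}|c_\lambda|^2\lesssim\Big\|\sum_{\lambda\in\Lambda_n}c_\lambda\hat k_\lambda\Big\|^2 .
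$$
The points of $\Lambda_n$ are consecutive in the enumeration. So the expansion of $g$ given by Lemma \ref{lem:open} satisfies $\sum_{\Lambda_n}|c_\lambda|^2\lesssim\|g\|^2$ for all $n$. Pairing it with $g$, we obtain
\begin{equation}\label{eq:mixed}
\|g\|\lesssim\sum_n\|R_ng\| .
\end{equation}

We now replace this $\ell^1$-norm by the $\ell^2$-norm, using a localization argument of the kind found in \cite{Sjo95}. Let $\Pi_j$ be the projection onto the span of $z^l$, $2^j\le l+1<2^{j+1}$. By separation and subharmonicity,
$$
\|R_ng\|^2\lesssim2^{-n(s-1)}\int_\T|g((1-2^{-n-2})\zeta)|^2\,dm(\zeta).
$$
Hence $\|R_n\Pi_j\|^2\lesssim2^{(j-n)(s-1)}\exp(-2^{j-n-1})$. In particular, $\|R_n\Pi_j\|\lesssim2^{-\kappa|n-j|}$ with $\kappa=(s-1)/2$.

For a large integer $L$ put $\chi(j)=\max(1-|j|/L,0)$ and $g_i=\sum_j\chi(j-i)\Pi_jg$, $i\in\mathbb Z$. Then
$$
R_ng_i=\chi(n-i)R_ng+\sum_j\big(\chi(j-i)-\chi(n-i)\big)R_n\Pi_jg .
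$$
Put $\omega(j)=\sum_{l\in\mathbb Z}|\chi(j)-\chi(j+l)|\,2^{-\kappa|l|}$. Applying \eqref{eq:mixed} to $g_i$ gives
$$
\|g_i\|\lesssim\sum_n\chi(n-i)\|R_ng\|+\sum_j\omega(j-i)\|\Pi_jg\| .
$$
The total variation of $\chi$ is $2$, so $\sum_j\omega(j)\le\sum_l2|l|2^{-\kappa|l|}$, which does not depend on $L$. Also $\sum_j\chi(j)=L$ and $\sum_i\|g_i\|^2\asymp L\|g\|^2$. Take the $\ell^2$-norm in $i$ and use Young's inequality:
$$
\sqrt L\,\|g\|\le CL\Big(\sum_n\|R_ng\|^2\Big)^{1/2}+C\|g\| .
$$
For $\sqrt L\ge2C$ this is the lower frame inequality.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:B}\textup{(2)}]
Let $\Lambda$ be separated, with $D^-(\Lambda)<\beta<s/2-1$. By \cite{Sei93}, a separated set is sampling for the norm $\sup(1-|z|^2)^\beta|h(z)|$ only if its lower density exceeds $\beta$. So for every $\eta>0$ there are an analytic function $h$ and a point $w$ such that $(1-|z|^2)^\beta|h(z)|$ is at most $1$ in $\D$, at most $\eta$ on $\Lambda$, and at least $1/2$ at $w$. Put $g(z)=h(z)(1-|w|^2)^{s/2-\beta}(1-\bar wz)^{2\beta-s}$. Then
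$$
(1-|z|^2)^{s/2}|g(z)|=(1-|z|^2)^\beta|h(z)|\,\big(1-\rho(z,w)^2\big)^{s/2-\beta}.
$$
Since $s/2-\beta>1$, we have $g\in\Hs_s$, and the sum of the last factor over $\Lambda$ is bounded uniformly in $w$. Thus $\sum_\Lambda|g(\lambda)|/\|k_\lambda\|\lesssim\eta$, while $\|g\|\ge|g(w)|/\|k_w\|\gtrsim1$. By \eqref{eq:l1}, $\Lambda$ is not a representing set.
\end{proof}

\subsection{Sufficient conditions.}
We list the points by argument inside wide annuli. Then a high density is needed only in order to control the partial sums that end on the boundaries of these annuli.

\begin{Proposition}\label{pr:grid}
Let $\max(s/2-1,0)<d\le d_k\le D$ and $d_{k+1}\le\frac32d_k$ for $k\ge0$. Put $\varphi(n)=d_0+\dots+d_n$, and assume that $\limsup\varphi(n)/n>(s-1)/2$. Then
$$
\Lambda=\bigcup_{k\ge0}\{z:z^{2^k}=2^{-d_k}\}
$$
is separated and, for some enumeration, $\K(\Lambda)$ is a representing system for $\Hs_s$ that allows a linear method.
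\end{Proposition}

\begin{proof}
The $k$-th circle has radius $r_k$ with $1-r_k\asymp2^{-k}$ and $\log(1/r_{k+1})\le\frac34\log(1/r_k)$. Hence $\Lambda$ is separated. It is the zero set of the Horowitz--Luecking type product (cf. \cite{Hor74,Lue96})
$$
G(z)=\prod_{k\ge0}\frac{1-2^{d_k}z^{2^k}}{1-2^{-d_k}z^{2^k}} .
$$
Let $z\in\Omega_n$. The modulus of the $k$-th factor is $2^{d_k}\rho(z^{2^k},2^{-d_k})$. This equals $2^{d_k}(1+O(2^{k-n}))$ for $k\le n$, and $1+O(\exp(-2^{k-n-1}))$ for $k>n$. For a large fixed $C$, the product of the factors with $|k-n|\le C$ has modulus comparable to $\rho(z,\Lambda)$. Therefore
\begin{equation}\label{eq:G}
|G(z)|\asymp2^{\varphi(n)}\rho(z,\Lambda),\qquad z\in\Omega_n .
\end{equation}

\textbf{The enumeration.} Choose $\beta$ with $(s-1)/2<\beta<\limsup\varphi(n)/n$. The sequence $\varphi(n)-\beta n$ is unbounded above, so there are $N_1<N_2<\dots$ with
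\begin{equation}\label{eq:rec}
\varphi(N_j)-\varphi(l)\ge\beta(N_j-l),\qquad l\le N_j .
\end{equation}
Put $N_0=-1$, and let the $j$-th group consist of the points on the circles with $N_{j-1}<k\le N_j$. List the groups in turn, each by nondecreasing argument in $[0,2\pi)$.

Let $\Lambda'$ be an initial segment of this list whose last point has argument $\theta$ and lies in the $j$-th group, $j\ge2$. Put
$$
V=\{|z|\le r_{N_{j-1}}\}\cup\{|z|\le r_{N_j},\ 0\le\arg z\le\theta\},
$$
and let $\Sigma$ be the hyperbolic $1$-neighbourhood of $\partial V$. The sets $\Lambda'$ and $\Lambda\cap V$ differ only on $\partial V$. Smooth the indicator of $V$ and then correct it in small disjoint discs around points of $\Lambda$. This gives a compactly supported Lipschitz function $\chi:\D\to[0,1]$ with the following properties. It equals $\mathbf 1_V$ outside $\Sigma$, it satisfies $|\nabla\chi(z)|\lesssim1/y_z$, and it equals the constant $\mathbf 1_{\Lambda'}(\lambda)$ on each disc $\{\rho(z,\lambda)<c\}$, $\lambda\in\Lambda$. The constants do not depend on $\Lambda'$.

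\textbf{A formula for the partial sums.} We equip $\Hs_s$ with the equivalent norm of $L^2_{s-2}$, and use the corresponding kernels. Let $P$ be the orthogonal projection of $L^2_{s-2}$ onto $\Hs_s$. Fix an integer $M\ge D+2$ and put
$$
\mathcal C(z,w)=\frac{G(z)}{G(w)(z-w)}\Big(\frac{1-|z|^2}{1-\bar zw}\Big)^M,\qquad h_\lambda(z)=\operatorname*{Res}_{w=\lambda}\mathcal C(z,w).
$$
By \eqref{eq:G}, each $h_\lambda$ is bounded. For $g\in\Hs_s$, the Cauchy--Green formula in $w$ gives
$$
\chi(z)g(z)-\sum_{\lambda\in\Lambda'}g(\lambda)h_\lambda(z)=\int_\D\mathcal C(z,w)g(w)\,\bar\partial\chi(w)\,dA(w)=:\mathcal Eg(z).
$$
We check below that $\mathcal E$ is bounded on $L^2_{s-2}$. Passing to adjoints, we get
$$
\sum_{\lambda\in\Lambda'}\langle f,h_\lambda\rangle k_\lambda=P(\chi f)-P\mathcal E^*f,\qquad f\in\Hs_s .
$$
As $\Lambda'$ increases, $P(\chi f)\to f$. It remains to show that $\mathcal E^*f\to0$.

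\textbf{Estimate of the remainder.} Let $\mathcal E_{ln}=\mathbf 1_{\Omega_l}\mathcal E\mathbf 1_{\Omega_n}$ and $\psi(n)=\varphi(n)-(s/2-1)n$. The increments of $\psi$ lie in $[\eps,D+1]$, where $\eps=d-s/2+1>0$. Multiplication by $y_z^{s/2}$ identifies $L^2_{s-2}$ with $L^2(\tau)$, where $d\tau=y_z^{-2}dA$. By \eqref{eq:G}, the kernel of $\mathcal E_{ln}$ with respect to $\tau$ is then bounded by a multiple of
$$
2^{\psi(l)-\psi(n)}\,b(z,w)\,\mathbf 1_\Sigma(w),\qquad b(z,w)=\frac1{\rho(z,w)}\Big(\frac{y_z}{|1-\bar zw|}\Big)^{M+1}\le\frac1{\rho(z,w)} .
$$
Schur's test gives $\|\mathcal E_{ln}\|\lesssim2^{\psi(l)-\psi(n)}\sqrt{XY}$, where
$$
X=\sup_{w\in\Omega_n}\int_{\Omega_l}b(z,w)\,d\tau(z),\qquad Y=\sup_{z\in\Omega_l}\int_{\Omega_n\cap\Sigma}b(z,w)\,d\tau(w).
$$
The integrals of $1/\rho(z,\cdot)$ over sets of bounded $\tau$-measure are uniformly bounded. Summing over the boxes $Q(J)$, we find three cases.

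If $l>n$, then $X,Y\lesssim2^{-M(l-n)}$, so $\|\mathcal E_{ln}\|\lesssim2^{-(l-n)}$.

If $l\le n$ and $n$ is farther than a suitable constant from both $N_{j-1}$ and $N_j$, then $\Omega_n\cap\Sigma$ lies near two radii and has bounded $\tau$-measure. So $X,Y\lesssim1$ and $\|\mathcal E_{ln}\|\lesssim2^{-\eps(n-l)}$.

If $l\le n$ and $n$ is within that constant of $N_{j-1}$ or $N_j$, then $X\lesssim1$ and $Y\lesssim2^{n-l}$. By \eqref{eq:rec},
$$
\|\mathcal E_{ln}\|\lesssim2^{\varphi(l)-\varphi(n)+(s-1)(n-l)/2}\lesssim2^{-(\beta-(s-1)/2)(n-l)} .
$$

Thus $\|\mathcal E_{ln}\|\lesssim2^{-\kappa|l-n|}$ for some $\kappa>0$, uniformly in $\Lambda'$. In particular, $\mathcal E$ is bounded. Also $\mathcal E_{ln}=0$ for $n<N_{j-1}-C$. Hence
$$
\|\mathcal E^*f\|^2\lesssim\sum_{n\ge N_{j-1}-C}\Big(\sum_l2^{-\kappa|l-n|}\|f\mathbf 1_{\Omega_l}\|\Big)^2 .
$$
This is the tail of a convergent series, so it tends to zero.
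\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:B}\textup{(2)}]
Let $\max(s/2-1,0)<d<s$. Choose $d_k\in[d,s]$ with $d_{k+1}\le\frac32d_k$, equal to $d$ on arbitrarily long intervals of indices. Let $d_k=s$ on other intervals, so long that $\limsup\varphi(n)/n=s$. The corresponding set $\Lambda$ is representing by Proposition \ref{pr:grid}.

On arbitrarily large hyperbolic discs, $\Lambda$ coincides with the set given by the constant sequence $d_k=d$. For that set \eqref{eq:G} holds with $2^{\varphi(n)}\asymp y_z^{-d}$. By Jensen's formula, its sum in the definition of $D^-$ is $d\log\frac1{1-r}+O(1)$, uniformly in $z$. Hence $D^-(\Lambda)\le d$.
\end{proof}

\noindent\textbf{Problem.} Theorem \ref{th:B}(2) gives the critical density, but it does not describe the separated representing sets. We do not know whether the infimum is attained. In particular, can a separated representing set for the classical Bergman space omit arbitrarily large hyperbolic discs?

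\section{Representing systems in the Fock space}

For an entire function $g$ put $\tilde g(z)=|g(z)|e^{-\pi|z|^2/2}=|g(z)|/\|k_z\|$. Every translate of $\tilde g$ has the same form, with the entire function $g(z+w)e^{-\pi\bar wz-\pi|w|^2/2}$ in place of $g$. The proof combines Beurling's method of weak limits with division by linear factors, as in the work on uniformly minimal systems in \cite{SS00}.

\begin{proof}[Proof of Theorem \ref{th:F}]
If $D^-_\C(\Lambda)>1$, then $\K(\Lambda)$ is a frame. Suppose that $\Lambda$ is representing and $D^-_\C(\Lambda)\le1$. By \cite{Sei92}, $\Lambda$ is not sampling for the norm $\sup\tilde g$. So there are translates $\Lambda_j$ of $\Lambda$ and entire functions $G_j$ with $\tilde G_j\le1$, $\tilde G_j(0)\ge1/2$ and $\sup_{\Lambda_j}\tilde G_j\to0$. Along a subsequence, $G_j\to G\ne0$ locally uniformly, and $\Lambda_j$ converges locally to a separated set $\Gamma$. Then $\tilde G\le1$ and $G=0$ on $\Gamma$.

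The inequality \eqref{eq:l1} holds for all $\Lambda_j$ with the same constant. If $\tilde g=O(|z|^{-3})$, the tails of the sums are uniformly small, by separation. So for such $g$
\begin{equation}\label{eq:Gamma}
\|g\|\le C\sum_{\gamma\in\Gamma}\tilde g(\gamma).
\end{equation}
Taking $g=\hat k_w$, we see that every disc of a sufficiently large fixed radius meets $\Gamma$. So a disc of large radius $R$ contains $\asymp R^2$ points of $\Gamma$.

For $\gamma\in\Gamma$ put $u(\gamma)=\big(\int_{|z-\gamma|<1}\tilde G^2\,dx\,dy\big)^{1/2}$. Then $0<u(\gamma)\le\sqrt\pi$. Since $G(\gamma)=0$, Cauchy's estimate for the translated function gives $|G'(\gamma)|e^{-\pi|\gamma|^2/2}\lesssim u(\gamma)$.

Fix $\gamma\in\Gamma$. For large $R$, let $\gamma_\pm$ minimize $u$ over the points of $\Gamma$ in the disc of radius $R/2$ centred at $\gamma\pm R$. Apply \eqref{eq:Gamma} to
$$
g_R(z)=\frac{G(z)}{z-\gamma}\cdot\frac{(\gamma-\gamma_+)(\gamma-\gamma_-)}{(z-\gamma_+)(z-\gamma_-)} .
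$$
Only three terms remain, and we get $\|g_R\|\lesssim u(\gamma)+u(\gamma_+)+u(\gamma_-)$. As $R\to\infty$, we have $g_R\to G/(z-\gamma)$ pointwise. By separation and Fatou's lemma,
$$
\sum_{\gamma'\in\Gamma}\frac{u(\gamma')^2}{1+|\gamma-\gamma'|^2}\lesssim\Big\|\frac G{z-\gamma}\Big\|^2\lesssim\liminf_{R\to\infty}\big(u(\gamma)+u(\gamma_+)+u(\gamma_-)\big)^2 .
$$
In particular, the series on the left converges. By the choice of $\gamma_\pm$, its part over $|\gamma'-\gamma|\ge R/2$ is at least $c\,u(\gamma_\pm)^2$. Hence $u(\gamma_\pm)\to0$, and therefore
$$
\sum_{\gamma'\in\Gamma}\frac{u(\gamma')^2}{u(\gamma)^2}\cdot\frac1{1+|\gamma-\gamma'|^2}\le C
$$
with $C$ independent of $\gamma$. Sum this over $|\gamma|<R$ and keep only the terms with $|\gamma'|<R$. Pairing $(\gamma,\gamma')$ with $(\gamma',\gamma)$ and using $t+1/t\ge2$, we obtain
$$
R^2\log R\lesssim\sum_{|\gamma|,|\gamma'|<R}\frac1{1+|\gamma-\gamma'|^2}\lesssim R^2 .
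$$
This is false for large $R$.
\end{proof}

\end{document}
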